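# Semantic Width and the Almost Polynomial-Time Solvability of Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Chen, Gottlob, Lanzinger and Pichler characterized the fixed-parameter tractable classes of constraint satisfaction problems (CSPs) by bounded semantic submodular width. They asked which classes can be solved in polynomial time, and singled out the non-exotic classes as the case to settle first.

We show that every non-exotic class of bounded semantic submodular width can be solved in time $N^{(\log\log N)^{1+o(1)}}$, where $N$ is the input size. The same bound holds for classes of polylogarithmic arity, and both results extend to unions of conjunctive queries. The best published bound known to us is $N^{(\log N)^{1+o(1)}}$, even when the width of the structures themselves is bounded.

The algorithm solves one linear program and computes neither a core nor a decomposition. It plays the role for submodular width that the existential pebble game plays for treewidth. We do not reach polynomial time, so the exact characterization of the tractable classes remains open.

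## 1 Introduction

A CSP instance asks for a homomorphism from a structure $\mathbf A$ to a structure $\mathbf B$. The same question underlies the evaluation and containment of conjunctive queries. A central goal is to understand how its complexity depends on the class from which $\mathbf A$ is drawn.

For bounded arity, Grohe [2007] gave a complete answer. Unless FPT = W[1], fixed-parameter tractability and polynomial time coincide on recursively enumerable classes, and both hold exactly when the cores have bounded treewidth. For unbounded arity, Marx [2013] characterized the fixed-parameter tractable classes of hypergraphs by submodular width. Chen, Gottlob, Lanzinger and Pichler [2020] then showed that, for classes of structures, the criterion is bounded submodular width of the cores. Their algorithm begins by finding the core through exhaustive search. This leaves the other half of Grohe's theorem open.

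> **Research Challenge:** How fast can CSPs of bounded semantic submodular width be solved when the size of $\mathbf A$ is not treated as a parameter?

Chen et al. proposed to study this question first for *non-exotic* classes, that is, classes of bounded Vapnik–Chervonenkis (VC) dimension. They also identified an obstacle: an algorithm would have to exploit the width of the core without being given the core. Pebble games achieve this for treewidth [Dalmau et al., 2002], and cover games for hypertree width [Chen and Dalmau, 2005].

The closest recent work is by Lanzinger [2026]. He shows that fixed-parameter tractability and polynomial time coincide under bounded incidence degeneracy or bounded independence number. In those cases, bounded submodular width implies bounded fractional hypertree width. This implication fails for non-exotic classes (see Section 4). For arbitrary hypergraph classes of bounded submodular width he obtains time $N^{O(\log N(\log\log N)^2)}$.

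For non-exotic classes we reduce this exponent exponentially, while assuming a width bound only for the core.

> **Main Result 1:** Every non-exotic class of CSPs of bounded semantic submodular width can be solved in time $N^{(\log\log N)^{1+o(1)}}$. The same holds with polylogarithmic arity in place of non-exoticness.

We prove a stronger statement. If our linear program for $(\mathbf A,\mathbf B)$ is feasible, then every structure of small submodular width and size at most $N$ that maps to $\mathbf A$ also maps to $\mathbf B$. This lets us treat unions of conjunctive queries (UCQs), whose redundant disjuncts can have arbitrarily large width.

> **Main Result 2:** The same running time holds for UCQs of bounded semantic submodular width. Hence, unless FPT = W[1], every recursively enumerable non-exotic class of CSPs or UCQs that is fixed-parameter tractable can be solved in time $N^{(\log\log N)^{1+o(1)}}$.

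The main difficulty is that the separators of the unknown core may need $\log N$ edges to cover. Listing all such sets takes quasipolynomial time. We instead arrange separators in one-parameter families and describe each separator scale by scale. What is learned at one scale shortens the description at later scales, so the total length telescopes for an average member of the family. A second telescoping argument bounds the description of the values on the separator. Finally, we show that only $2^{O(\log^*N)}$ separators need to be remembered at once.

Section 2 fixes notation and recalls known results. Section 3 proves the main results, and Section 4 discusses the remaining gap to polynomial time. Section 5 concludes. Two self-contained lemmas are proved in the appendix.

## 2 Preliminaries

Logarithms are to base 2, and $\log^*$ is the iterated logarithm.

### 2.1 CSPs and Unions of Conjunctive Queries

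Structures are finite and relational. Their relations have positive arity and are given as lists of tuples. We write $A$ for the domain of $\mathbf A$, $|\mathbf A|$ for its size, and $\mathbf A\to\mathbf B$ if there is a homomorphism. Without loss of generality, every element of a left-hand structure occurs in a tuple.

The problem $\mathrm{CSP}(\mathcal A)$ asks whether $\mathbf A\to\mathbf B$, given $\mathbf A\in\mathcal A$ and an arbitrary $\mathbf B$. The *core* of $\mathbf A$ is a smallest substructure to which $\mathbf A$ maps.

A UCQ is a finite set $U$ of structures, called its *disjuncts*. It holds in $\mathbf B$ if some disjunct maps to $\mathbf B$. We obtain $nr(U)$ by repeatedly deleting a disjunct to which another remaining disjunct maps. Thus every member of $U$ receives a homomorphism from a member of $nr(U)$.

### 2.2 Hypergraphs and Their Widths

The hypergraph $H(\mathbf A)$ has vertex set $A$, and its edges are the sets of entries of the tuples. Paths and components refer to the graph in which two vertices are adjacent when they share an edge. An edge contains at most two vertices of an induced path.

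For a vertex set $D$, let $\partial D$ be the set of its neighbours outside $D$, and let $\overline D=D\cup\partial D$. An *edge weighting* $\nu$ assigns nonnegative reals to the edges. We write $\|\nu\|$ for the total weight, $\nu[C]$ for the weight of the edges meeting $C$, and $\nu[v]$ for $\nu[\{v\}]$. We say that $\nu$ *covers* $C$ if $\nu[v]\ge1$ for all $v\in C$.

A *tree decomposition* assigns vertex sets, called bags, to the nodes of a tree. Every edge must lie in a bag, and the bags containing any given vertex must form a subtree. We have $subw(H)\le k$ if, for every monotone submodular function $b$ with $b(\emptyset)=0$ and $b(e)\le1$ on all edges, some tree decomposition has $b$-value at most $k$ on all bags.

The width of a structure is that of its hypergraph. The width of a UCQ is the maximum over its disjuncts. The *semantic* width $\text{sem-}subw$ is the least width of an equivalent structure or UCQ.

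**Proposition 1** ([Chen et al., 2020, Lemmas 2 and 4]). *We have $\text{sem-}subw(\mathbf A)=subw(core(\mathbf A))$ and $\text{sem-}subw(U)=\max\{subw(core(\mathbf A)):\mathbf A\in nr(U)\}$.*

**Proposition 2** ([Chen et al., 2020; Lanzinger, 2026]). *Assume FPT $\ne$ W[1]. A recursively enumerable class of CSPs or UCQs is fixed-parameter tractable in the size of the left-hand side if and only if it has bounded semantic submodular width.*

Chen et al. state Proposition 2 under the Exponential Time Hypothesis. Their proof uses that hypothesis only through Marx's lower bound, which Lanzinger proves under FPT $\ne$ W[1]. Our running-time bounds need neither assumption.

### 2.3 Exotic Classes and VC Dimension

A class of hypergraphs is *exotic* if, for every $n$, some member has a set of $n$ vertices on which the edges have $2^n-1$ distinct nonempty traces. For classes of structures, the term refers to their hypergraphs. For classes of UCQs, it refers to the hypergraphs of all disjuncts.

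Let $\mathcal E$ be the edge set of $H(\mathbf A)$, and let $\mathcal E_a=\{e\in\mathcal E:a\in e\}$. Let $r(\mathbf A)$ be the largest edge size. Let $c(\mathbf A)$ be the maximum of $1$ and the VC dimension of the set system $\{\mathcal E_a:a\in A\}$.

A non-exotic class has bounded VC dimension [Chen et al., 2020]. The dual of a set system of VC dimension $v$ has VC dimension less than $2^{v+1}$ [Assouad, 1983]. Hence $c(\mathbf A)$ is bounded on non-exotic classes.

**Proposition 3** ([Haussler, 1995]). *Let $w$ be a probability distribution on the ground set of a system of VC dimension at most $c$, and let $0<\delta\le1$. Any subfamily whose pairwise symmetric differences have $w$-measure greater than $\delta$ has at most $\mathrm e(c+1)(2\mathrm e/\delta)^c$ members.*

Our running times depend on
$$\lambda_N(\mathbf A)=\min\{\log(2r(\mathbf A)),\ c(\mathbf A)\log\log N\}.$$

## 3 Main Results

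### 3.1 Constraint Satisfaction Problems

Fix an integer $k\ge1$. All constants below may depend on $k$.

**Theorem 1.** *Let $\mathcal A$ have semantic submodular width at most $k$, and let $N=|\mathbf A|+|\mathbf B|$.*

1. *If $\mathcal A$ is non-exotic, then $\mathrm{CSP}(\mathcal A)$ can be solved in time $N^{\log\log N\cdot 2^{O(\log^*N)}}$.*
2. *In general, it can be solved in time $N^{\log(2r(\mathbf A))\cdot2^{O(\log^*N)}}$.*

In the first case the implied constant also depends on the VC dimension of the class. Since $2^{O(\log^*N)}=(\log\log N)^{o(1)}$, this gives Main Result 1. We derive it from the following analogue of the pebble-game theorem of Dalmau et al. [2002].

**Theorem 2.** *There is a deterministic algorithm that takes structures $\mathbf A,\mathbf B$ and integers $N\ge|\mathbf A|+|\mathbf B|$ and $\lambda\ge\lambda_N(\mathbf A)$, runs in time $N^{\lambda\cdot2^{O(\log^*N)}}$, and has these properties.*

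1. *If $\mathbf A\to\mathbf B$, it accepts.*
2. *If it accepts, then $\mathbf P\to\mathbf B$ for every $\mathbf P$ with $\mathbf P\to\mathbf A$, $|\mathbf P|\le N$ and $subw(\mathbf P)\le k$.*

*Proof of Theorem 1.* Apply Theorem 2 with $\lambda=O(\log\log N)$ or $\lambda=\lceil\log(2r(\mathbf A))\rceil$, respectively. Every positive instance is accepted. If the algorithm accepts, Proposition 1 lets us take $\mathbf P=core(\mathbf A)$, and then $\mathbf A\to\mathbf P\to\mathbf B$. ∎

Sections 3.2–3.5 prove Theorem 2. We may assume that $N$ exceeds a suitable constant. We use the parameters
$$K=32k,\qquad \kappa=64k+1,\qquad \Delta=56K,\qquad \varepsilon=\frac1{9\Delta},\qquad d=\lceil\log N\rceil+3 .$$

### 3.2 Sweeps

Let $G=(X,F)$ be a hypergraph with no isolated vertices, $|X|\le N$ and $subw(G)\le k$. Later $G$ will be $H(\mathbf P)$. The objects in this subsection are used only in the analysis.

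**Definition 1.** A *sweep* of $G$ consists of a closed interval $I_v\subseteq[0,1]$ for each vertex, a position $p(f)$ for each edge, and an edge weighting $\gamma$, such that
$$p(f)\in I_v\ \text{ whenever }v\in f,\qquad \gamma[v]\ge|I_v|,\qquad\|\gamma\|\le K .$$
Its *cut* at $t$ is $S_t=\{v:t\in I_v\}$.

The next lemma packages known ideas. Fractional separators and their rounding by distance thresholds appear in [Marx, 2013] and [Korchemna et al., 2024]. The minimax step is as in [Lanzinger, 2026]. We need a version in which *every* choice of thresholds is balanced, and prove it in Appendix A.1.

**Lemma 1.** *For every edge weighting $\nu$ there are at most $\kappa$ sweeps with the following property. If we delete from $G$ one cut of each sweep, at arbitrary points of $(0,1)$, then every remaining component $C$ satisfies $\nu[C]\le\frac23\|\nu\|$.*

For $0\le j\le d$, partition $[0,1]$ into $2^j$ consecutive dyadic intervals, called the *cells of level $j$*. They are half-open, except for the last one. The cells form a binary tree under inclusion.

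The *branch* of a cell consists of the cell and its ancestors. The *cone* of $t\in[0,1]$ contains, at each level, the cell of $t$ and the cells at most three places away from it. Cones are closed under taking ancestors. A cell $J$ belongs to the cone of $t$ for a set of points $t$ of measure at most $7|J|$.

Fix a sweep, and let $\gamma(J)$ be the weight of the edges positioned in $J$. Call $J$ *dense* if $\gamma(J)>\Delta|J|$. Call a vertex $v$ *long* if $|I_v|\ge2^{-d}$.

For a long vertex $v$, let $j$ be the least level with $2^{-j}\le|I_v|$. Then $|I_v|<2\cdot2^{-j}$, so $I_v$ meets at most three cells of level $j$. We choose one of them, $J(v)$, such that
$$\gamma\{f: v\in f,\ p(f)\in J(v)\}\ \ge\ |J(v)|/3.\tag{1}$$

A point $t$ is *regular* if all vertices of $S_t$ are long and its cone has no dense cell. For such a point and $j\le d$, define an edge weighting
$$\nu_{t,j}(f)=\sum_J 3\gamma(f)/|J|,$$
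where $J$ ranges over the cells of the cone that have level at most $j$ and contain $p(f)$.

**Lemma 2.** *Let $t$ be regular and $j\le d$.*

1. *We have $\|\nu_{t,j}\|\le21\Delta(j+1)$, and $\nu_{t,d}$ covers $S_t$.*
2. *If a connected set $C$ meets $S_t$ and $\nu_{t,j}[C]<1$, then every edge $f$ meeting $C$ has $|p(f)-t|\le2^{-j}$.*

*Proof.* Each level has at most seven cells in the cone, and each contributes at most $3\Delta$. For $v\in S_t$ the cell $J(v)$ is in the cone, so (1) gives $\nu_{t,d}[v]\ge1$.

For the second claim, put $\delta=2^{-j}$. The union of the intervals of $C$ is an interval containing $t$. It suffices to show that it lies in $[t-\delta,t+\delta]$. Suppose not. By symmetry, we may assume that it contains $[t,t+\delta]$.

Take a shortest path in $C$ from $S_t$ to $S_{t+\delta}$. Let $Z$ consist of its vertices whose intervals meet $[t,t+\delta]$. These intervals cover $[t,t+\delta]$.

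If some $v\in Z$ has $|I_v|\ge\delta$, then $J(v)$ has level at most $j$ and contains a point at distance less than $3|J(v)|$ from $t$. So $J(v)$ is in the cone, and $\nu_{t,j}[v]\ge1$.

Otherwise, all edges meeting $Z$ are positioned within $2\delta$ of $t$. The path is induced, so these edges have $\gamma$-weight at least $\frac12\sum_{v\in Z}|I_v|\ge\delta/2$. Level $j$ alone then gives $\nu_{t,j}[C]\ge3/2$. Both cases contradict the assumption. ∎

### 3.3 The Linear Program

The algorithm lists a family of partial maps from $A$ to $B$ that have short descriptions. A description first specifies the domain and then the values.

**Describing domains.** We use multiplicative weights to imitate an unknown distribution on $\mathcal E$, in the manner of Hardt and Rothblum [2010]. The additional point is that the advice is short compared with the progress it produces. For bounded VC dimension this follows from chaining [Dudley, 1978]. The proof is in Appendix A.2.

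**Lemma 3.** *There is a polynomial-time procedure that, given $\mathbf A$, $N$, a positive distribution $w$ on $\mathcal E$ and a bit string $\sigma$, returns a positive distribution $w^\sigma$. For every distribution $\pi$ on $\mathcal E$, some $\sigma$ satisfies*
$$|w^\sigma(\mathcal E_a)-\pi(\mathcal E_a)|\le\varepsilon\quad\text{for all }a\in A,\qquad
|\sigma|\le O(\lambda)\sum_{e}\pi(e)\log\frac{w^\sigma(e)}{w(e)}.$$
*Distributions are stored as unnormalized integer weights, whose length grows by $O(|\sigma|)$ bits.*

A *script* is a cone or a branch in which each cell $J$ is either *skipped* or labelled with a string $\sigma_J$. Its *size* is the total length of the strings.

We decode a script from the root down. A cell $J$ receives the distribution $w$ of its parent, and the root receives the uniform distribution. If $J$ is skipped, put $w_J=w$ and $Y_J=\emptyset$. Otherwise put
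$$w_J=w^{\sigma_J},\qquad Y_J=\{a\in A:w_J(\mathcal E_a)\ge2\varepsilon\}.$$

The *steps* of the script are the pairs $(J,a)$ with $a\in Y_J$. They are ordered by level, then from left to right, then by a fixed order on $A$. A *run* is an initial segment of the steps, together with a map $\rho$ from the elements in that segment to $B$.

**Describing values.** For $e\in\mathcal E$, let $R_e$ be the set of maps $e\to B$ that preserve all tuples of $\mathbf A$ whose set of entries is $e$. The algorithm rejects if some $R_e$ is empty. Let $\mathcal T=\{(e,\tau):\tau\in R_e\}$, so that $|\mathcal T|\le N^2$. Put $\beta=1+N^{-2}$.

We give each step of a run a *price*, using a rounded form of the specialists algorithm of Freund et al. [1997]. To price a step at the cell $J$, we process the steps of the branch of $J$ in order, up to that step. We maintain weights on $\mathcal T$, initially all equal to $1/|\mathcal T|$.

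Consider a step with element $a$ and value $b=\rho(a)$. Let $m$ be the weight of the pairs $(e,\tau)$ with $a\in e$, and let $m_b$ be the weight of those among them with $\tau(a)=b$.

- If $m_b=0$, the price is $\infty$.
- Otherwise, let $i\ge0$ be the largest integer with $\beta^im_b\le m$. The price is $i\log\beta$, and the weights counted in $m_b$ are multiplied by $\beta^i$.

In either case, the pairs with $a\in e$ and $\tau(a)\ne b$ get weight zero. Prices are nonnegative and have two further properties.

**(P1)** The sum of $2^{-\text{price}}$ over the possible values at the next step is at most $\beta$. Indeed, each nonzero term is at most $\beta m_b/m$.

**(P2)** Suppose $\rho$ agrees with some $\tau\in R_e$ wherever both are defined. Then, along any branch, the prices of the steps with element in $e$ sum to at most $2\log N$. Indeed, each such step multiplies the weight of $(e,\tau)$ by $2^{\text{price}}$, while the total weight never exceeds $1$.

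Let $\Lambda=C_k\lambda\lceil\log N\rceil$, where the constant $C_k$ is chosen in Lemma 4. A run is *affordable* if the prices of all its steps except the last sum to at most $\Lambda$. Let $\mathcal B$ consist of

- the maps of all affordable runs of scripts of size at most $\Lambda$,
- all members of the sets $R_e$, and
- all partial maps defined on at most one element.

There are $2^{O(\Lambda+d)}$ such scripts, each with at most $7(d+1)N$ steps. By (P1), a script has at most $\beta^i2^\Lambda=O(2^\Lambda)$ runs with $i$ steps and total price at most $\Lambda$. Every nonzero weight has the form $\beta^h/|\mathcal T|\le1$, so it has polynomial bit length. Depth-first search therefore lists $\mathcal B$ in time $N^{O(\lambda)}$.

**The program.** Let $\mathcal F_i$ be the set of partial maps that are unions of at most $i$ members of $\mathcal B$. Section 3.5 fixes a number $Q=2^{O(\log^*N)}$. The program has a variable $y(s)$ for each $s\in\mathcal F_Q$, and $y$ is read as $0$ on unions that are not functions. The constraints, in the style of Sherali and Adams [1990], are
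$$
\begin{aligned}
&y(\emptyset)=1,\qquad 0\le y(s)\le y(s') &&(s'\subseteq s),\\
&y(s)=\textstyle\sum_{b\in B}y(s\cup\{a\mapsto b\}) &&(s\in\mathcal F_{Q-1},\ a\in A),\\
&y(s)=\textstyle\sum_{\tau\in R_e}y(s\cup\tau) &&(s\in\mathcal F_{Q-1},\ e\in\mathcal E).
\end{aligned}
$$

The algorithm accepts if the program is feasible. This takes time $N^{O(\lambda Q)}$. A homomorphism $h$ gives the feasible solution with $y(s)=1$ for $s\subseteq h$ and $y(s)=0$ otherwise. It remains to prove the second property in Theorem 2.

### 3.4 Extending an Assignment to a Cut

Fix a feasible solution $y$, a structure $\mathbf P$ as in Theorem 2, and a homomorphism $g\colon\mathbf P\to\mathbf A$. Put $G=H(\mathbf P)$. The image $g(f)$ of an edge of $G$ belongs to $\mathcal E$. Call a partial map $s$ *live* if $y(s)>0$.

**Lemma 4.** *Let $s\in\mathcal F_{Q-3}$ be live. Fix a sweep of $G$ and a set $\Omega\subseteq[0,1]$ of measure at most $1/4$. Then there are a regular point $t\in(0,1)\setminus\Omega$ and a map $\rho\in\mathcal B$ such that $s\cup\rho$ is live and $\rho$ is defined on $g(S_t)$.*

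*Proof.* **Step 1: choosing the scripts.** Call a cell *sparse* if its branch contains no dense cell. We label the sparse cells from the root down. If $\gamma(J)<|J|/3$, we skip $J$. Otherwise, let $\pi_J$ be the distribution of $g(f)$, where $f$ is drawn from the edges positioned in $J$ with probability proportional to $\gamma$. We choose $\sigma_J$ by Lemma 3 with target $\pi_J$.

Suppose $v$ is long and $J=J(v)$ is sparse. By (1), $J$ is not skipped and $\pi_J(\mathcal E_{g(v)})\ge1/(3\Delta)=3\varepsilon$. Hence
$$g(v)\in Y_{J(v)}.\tag{2}$$
Conversely, every $a\in Y_J$ has $\pi_J(\mathcal E_a)\ge\varepsilon$, and so
$$\gamma\{f:p(f)\in J,\ a\in g(f)\}\ge\varepsilon|J|/3.\tag{3}$$

Let $w_J^-$ be the distribution that $J$ receives, and read $|\sigma_J|$ as $0$ on skipped cells. Since $|J|\le3\gamma(J)$ on all other sparse cells, Lemma 3 gives
$$\sum_{J\text{ sparse}}|J|\,|\sigma_J|\le O(\lambda)\sum_f\gamma(f)\sum_{\substack{J\text{ sparse}\\ p(f)\in J}}\log\frac{w_J(g(f))}{w^-_J(g(f))}=O(\lambda\log N).\tag{4}$$
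Here the inner sum runs along a branch and telescopes to at most $\log|\mathcal E|$.

**Step 2: random runs.** Let $s'\in\mathcal F_{Q-2}$ be live, and consider a script of size at most $\Lambda$. We define the *random run from $s'$*. Start with the empty run $\rho$. While steps remain and the total price is at most $\Lambda$, give the next element $a$ the value $b$ with probability
$$y(s'\cup\rho\cup\{a\mapsto b\})\,/\,y(s'\cup\rho).$$
The constraints make this well defined. An affordable run $\rho$ occurs as an initial segment with probability $y(s'\cup\rho)/y(s')$. Thus, for each step $x$,
$$\sum_{\rho\text{ affordable, ending at }x}y(s'\cup\rho)\le y(s').\tag{5}$$
By monotonicity, (5) also holds when $s'$ is not live.

**Step 3: expected prices.** Call a sparse cell *usable* if the script on its branch has size at most $\Lambda$. Usable cells are closed under taking ancestors. For usable $J$ and $a\in Y_J$, put
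$$c(J,a)=\sum_\rho\frac{y(s\cup\rho)}{y(s)}\,\mathrm{price}_\rho(J,a),\qquad c(J)=\sum_{a\in Y_J}c(J,a).$$
The first sum is over the affordable runs of this branch that end at $(J,a)$, with the convention $0\cdot\infty=0$.

Fix $e\in\mathcal E$ and the branch of a usable cell. We claim that
$$\sum_{J\text{ on the branch}}\ \sum_{a\in Y_J\cap e}c(J,a)\le2\log N.\tag{6}$$
Substitute $y(s\cup\rho)=\sum_{\tau\in R_e}y(s\cup\tau\cup\rho)$. The left side becomes an average over $\tau$, with weights $y(s\cup\tau)/y(s)$. The term for $\tau$ is the expected total price of the steps with element in $e$ in the random run from $s\cup\tau$. That run agrees with $\tau$, so (P2) proves (6).

Combining (3) and (6) gives
$$\sum_{J\text{ usable}}|J|\,c(J)\le\frac3\varepsilon\sum_f\gamma(f)\sum_{\substack{J\text{ usable}\\p(f)\in J}}\ \sum_{a\in Y_J\cap g(f)}c(J,a)\le\frac{6K}{\varepsilon}\log N.\tag{7}$$

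**Step 4: choosing the cut.** For $t$ uniform in $[0,1]$, each of the following events has probability at most $1/8$.

- *Some vertex of $S_t$ is not long.* The intervals of such vertices have total length at most $N2^{-d}\le1/8$.
- *The cone of $t$ contains a dense cell.* It then contains a maximal dense cell. These cells are disjoint and have total length at most $K/\Delta$, so the probability is at most $7K/\Delta=1/8$.
- *The sum of $|\sigma_J|$ over the sparse cells of the cone exceeds $\Lambda$.*
- *The sum of $c(J)$ over the usable cells of the cone exceeds $\Lambda$.*

The expectations of the last two sums are at most seven times the bounds in (4) and (7). Markov's inequality therefore applies once $C_k$ is large enough.

Choose $t\in(0,1)$ outside $\Omega$ and these four events. Then $t$ is regular, its cone carries a script of size at most $\Lambda$, and all cells of the cone are usable.

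**Step 5: choosing the values.** Consider the random run from $s$ on this cone, and a step $x=(J,a)$. An affordable run $\rho$ ending at $x$ restricts to an affordable run $\rho'$ of the branch of $J$, with the same price at $x$. Apply (5) with $s'=s\cup\rho'$. It shows that the values $y(s\cup\rho)$, over all $\rho$ that restrict to $\rho'$, sum to at most $y(s\cup\rho')$. Hence the expected price paid at $x$ is at most $c(J,a)$.

The expected total price is therefore at most $\Lambda$. Some outcome $\rho$ of positive probability has total price at most $\Lambda$, so it completes all steps. Then $\rho\in\mathcal B$ and $s\cup\rho$ is live. By (2), $\rho$ is defined on $g(S_t)$. ∎

### 3.5 Remembering Few Cuts

We now follow the usual pattern of separating an old boundary in order to forget it [Robertson and Seymour, 1995]. Used directly, this pattern would keep $O(\log\log N)$ cuts at once. Lemma 2 permits a recursion that keeps far fewer.

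A *piece* is a pair $(S,\rho)$ with $S\subseteq X$ and with $\rho\in\mathcal B$ defined on $g(S)$. A *position* consists of a nonempty connected set $D\subseteq X$ and at most $Q-3$ pieces, subject to three conditions.

1. The union $s$ of the maps of the pieces is live.
2. The sets of the pieces avoid $D$ and together contain $\partial D$.
3. The restriction of $s\circ g$ to $\partial D$ has no extension to $\overline D$ that preserves all tuples of $\mathbf P$ meeting $D$.

We may *discard* pieces whenever the remaining ones still contain $\partial D$.

We may also *add* a piece $(S,\rho)$ whenever $s'=s\cup\rho$ is live and the bound on the number of pieces is respected. In doing so, we replace $D$ by a component of $D\setminus S$ that satisfies condition 3 for $s'$.

Such a component exists. Otherwise, combine $s'\circ g$ on $\partial D\cup(D\cap S)$ with extensions to all components of $D\setminus S$. This preserves every tuple that meets a component. Any other edge $f$ meeting $D$ has $g(f)$ inside the domain of $s'$. Since $s'$ is live, the last constraint of the program shows that its restriction to $g(f)$ lies in $R_{g(f)}$. So the tuples on $f$ are preserved too, contradicting condition 3.

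For a list of pieces, we use the same letter $W$ for the list and for the union of its sets. The set $\overline D\setminus W$ is connected.

A *round* for a weighting $\nu$ and a list $W$ works as follows. Restrict $\nu$ to the edges meeting $\overline D\setminus W$ and apply Lemma 1. For each resulting sweep in turn, add a piece supplied by Lemma 4 and append it to $W$. The new set $\overline D\setminus W$ is connected, lies in the old one, and avoids the new cuts. So a round multiplies $\nu[\overline D\setminus W]$ by at most $2/3$.

For $L\ge2$, put $j(L)=\lceil2\log L\rceil$ and $L'=(\log L)^2$. For a constant $L_0\ge16$, define
$$q(L)=\begin{cases}\kappa\,(j(L)+1)&\text{if }L\le L_0,\\ 2q(L')+\kappa&\text{if }L>L_0.\end{cases}$$
For every sufficiently large $L_0$, induction gives $q(L)\le3\kappa(\log L+1)$. We can therefore fix $L_0$ so that all $L>L_0$ satisfy
$$L'\le L/2\qquad\text{and}\qquad(q(L')+\kappa)\cdot21\Delta\,(j(L)+1)\le L'.\tag{8}$$
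The recursion has depth $O(\log^*L)$, so $q(L)=2^{O(\log^*L)}$. We set $Q=2q(\sqrt N)+4$.

**Lemma 5.** *Let $2\le L\le\sqrt N$ and $\|\nu\|\le L$. From a position with set $D_0$ and room for $q(L)$ further pieces, we can reach a position with a set $D\subseteq D_0$, the original pieces, and a list $W$ of new pieces such that*
$$\partial D\subseteq\partial D_0\cup W\qquad\text{and}\qquad\nu[\overline D\setminus W]<1.$$
*The new pieces are cuts at regular points, and at most $q(L)$ of them are held at any time.*

*Proof.* We describe a recursive procedure $\mathrm{Separate}(\nu,L)$, which starts with an empty list $W$. If $L\le L_0$, it performs $j(L)+1$ rounds. This suffices because $(2/3)^{j(L)+1}L<1$.

While a call with $L>L_0$ is active, we require every new cut point $t$, including those chosen in its subcalls, to satisfy
$$\nu\{f:|p(f)-t|\le2^{-j(L)}\}<1,\tag{9}$$
where $p$ belongs to the sweep being cut. The integral of the left side over $t$ is at most $2\cdot2^{-j(L)}L\le2/L$. So (9) excludes a set of measure at most $2/L$. By (8), all active calls together exclude measure at most $4/L_0\le1/4$. We use the excluded set as $\Omega$ in Lemma 4.

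A call with $L>L_0$ repeats the following steps $j(L)+1$ times.

1. Perform one round for $\nu$ and $W$.
2. Let $\nu^*$ be the sum of the weightings $\nu_{t,j(L)}$ of the cuts in $W$. Call $\mathrm{Separate}(\nu^*,L')$, and let $W^*$ be the list it returns. Put $C=\overline D\setminus W^*$.
3. If $C$ meets a cut in $W$, stop and return the combined list $W\cup W^*$.
4. Otherwise, discard $W$ and use $W^*$ as the new list $W$.

In step 2, the list $W$ has at most $q(L')+\kappa$ pieces, and $j(L)\le d$. Lemma 2 and (8) give $\|\nu^*\|\le L'$, so the recursive call is valid and ensures $\nu^*[C]<1$. At most $2q(L')+\kappa=q(L)$ new pieces are held at once.

If we stop in step 3, apply Lemma 2(2) to a cut that $C$ meets. Together with (9), it gives $\nu[C]<1$, as required.

In step 4 we have $\overline D\cap W\subseteq W^*$. Discarding $W$ is therefore allowed, and $\overline D\setminus W^*\subseteq\overline D\setminus W$. Thus each completed iteration multiplies $\nu[\overline D\setminus W]$ by at most $2/3$. After $j(L)+1$ iterations this quantity is below $1$, and we return $W$. Every move preserves the inclusion $\partial D\subseteq\partial D_0\cup W$ for the pieces currently held. ∎

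*Proof of Theorem 2.* The running time and the first property were shown in Section 3.3. Suppose that the program is feasible but $\mathbf P\not\to\mathbf B$. Then some component of $G$, with no pieces, is a position.

Put $q=q(\sqrt N)$. Consider any position with at most $q+1$ pieces, each a singleton or a cut at a regular point. By Lemma 2, the union of their sets is covered by a weighting $\nu$ with
$$\|\nu\|\le(q+1)\cdot21\Delta(d+1)\le\sqrt N.$$

Apply Lemma 5 with $L=\sqrt N$. At most $2q+1=Q-3$ pieces are held. Afterwards $\nu[\overline D\setminus W]<1$, so $\overline D\setminus W$ contains no vertex of an old piece. Hence $\partial D\subseteq W$, and we discard all old pieces.

Now pick $v\in D$. By the constraints, the current map has a live extension by some assignment $g(v)\mapsto b$. Add the corresponding piece with set $\{v\}$. We obtain a position of the same kind with a strictly smaller set $D$. This can be repeated forever, which contradicts the finiteness of $G$. ∎

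### 3.6 Unions of Conjunctive Queries

**Theorem 3.** *The bounds of Theorem 1 hold for classes of UCQs of bounded semantic submodular width. Here $N$ is the total input size and $r$ is the largest edge size in any disjunct.*

*Proof.* Run the algorithm of Theorem 2 on each disjunct, always with this value of $N$. Accept if some run accepts. If $U$ holds in $\mathbf B$, we accept.

Conversely, suppose the run for $\mathbf A\in U$ accepts. Some $\mathbf A'\in nr(U)$ maps to $\mathbf A$. Its core has size at most $N$ and, by Proposition 1, submodular width at most $k$. Theorem 2 gives $\mathbf A'\to core(\mathbf A')\to\mathbf B$. ∎

Together with Proposition 2, this completes Main Result 2.

**Corollary 1.** *Assume FPT $\ne$ W[1]. Every recursively enumerable, non-exotic, fixed-parameter tractable class of CSPs or UCQs can be solved in time $N^{(\log\log N)^{1+o(1)}}$.*

## 4 On the Remaining Gap to Polynomial Time

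**The right width for non-exotic classes.** Chen et al. conjectured that a non-exotic class is tractable exactly when it has bounded semantic hypertree width. Two constructions of Marx already show that a more general width is needed.

Marx [2011] gives hypergraphs of unbounded fractional hypertree width and bounded adaptive width. By [Marx, 2013], their submodular width is bounded too. Their vertices are the nodes of a binary tree, and their edges are the root-to-leaf paths and certain pairs. A nonempty trace of a path on a vertex set is determined by its deepest vertex. So a set of $n$ vertices has $O(n^2)$ traces, and the class is non-exotic.

Give each edge its own relation symbol, so that the structures are cores. Following the padding argument of [Marx, 2013], add a disjoint path with fresh symbols, long enough to absorb the parameter dependence of his algorithm. The resulting class is non-exotic and tractable. Its cores have unbounded fractional hypertree width, so its semantic hypertree width is unbounded [Chen et al., 2020, Lemma 2].

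**The losses in our exponent.** The factor $\log\log N$ counts the scales in the chaining argument of Lemma 3. The factor $2^{O(\log^*N)}$ counts the cuts held in Lemma 5. We do not know how to remove either one.

Lemma 3 is also the only place where VC dimension or arity is used. For exotic classes of large arity, Theorem 1 gives only quasipolynomial time.

**Question 1.** *Can every class of bounded semantic submodular width, or at least every non-exotic one, be solved in polynomial time?*

## 5 Conclusion & Outlook

We have shown that one linear program can exploit the submodular width of an unknown core. For non-exotic classes of CSPs and UCQs, it brings the fixed-parameter tractable cases within an exponent of $(\log\log N)^{1+o(1)}$ of polynomial time.

Our proof uses only that the core maps to $\mathbf A$. The homomorphism from $\mathbf A$ back to the core plays no part in Theorem 2. Using this second map may be a way to remove the remaining losses and answer Question 1.

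## A Remaining Proofs for Section 3

### A.1 Proof of Lemma 1

**A fractional separator.** Call $S\subseteq X$ *balanced* if every component $C$ of $G-S$ has $\nu[C]\le\|\nu\|/2$.

Every tree decomposition has a balanced bag. To see this, assign each edge to a node whose bag contains it. Choose a node whose removal leaves subtrees of weight at most $\|\nu\|/2$. After deleting its bag from $G$, all edges meeting any one component are assigned to the same subtree.

Let $\mathcal M$ be the polytope of nonnegative vertex weightings $\mu$ with $\mu(f)\le1$ for all edges $f$. Each $\mu\in\mathcal M$ defines a monotone modular function. Since $subw(G)\le k$, some balanced set $S$ has $\mu(S)\le k$.

By the minimax theorem, there is a random balanced set $S$ whose marginals $x_v=\Pr[v\in S]$ satisfy $\sum_v\mu(v)x_v\le k$ for all $\mu\in\mathcal M$. Linear programming duality gives an edge weighting $\gamma_0$ with $\|\gamma_0\|\le k$ and $\gamma_0[v]\ge x_v$ for all $v$.

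The *weight* of a path is the sum of $x_v$ over all its vertices. Let $\operatorname{dist}(u,v)$ be the least weight of a path from $u$ to $v$. We claim that
$$\text{if }\operatorname{dist}(u,v)\le\tfrac14\text{ for all }u,v\in C,\text{ then }\nu[C]\le\tfrac23\|\nu\|.\tag{10}$$
Fix $u\in C$ and an edge containing some $v\in C$. With probability at least $3/4$, the set $S$ misses a lightest path from $u$ to $v$. In that case the edge meets the component of $u$ in $G-S$. Taking expectations gives $\frac34\nu[C]\le\frac12\|\nu\|$, which proves (10).

**The sweeps.** Put $\eta=1/32$. All sweeps use $\gamma=32\gamma_0$. Let $X_0=\{v:x_v\ge\eta\}$. The first sweep has $I_v=[0,1]$ for $v\in X_0$, $I_v=\{0\}$ for all other vertices, and all positions equal to $0$. Its cut at any $t\in(0,1)$ is $X_0$.

In $G-X_0$, choose a maximal family of induced paths of weight in $[\eta,2\eta)$ such that no edge meets two of them. Each path meets edges of $\gamma_0$-weight at least $\eta/2$. So there are at most $64k$ paths.

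For each path, pick a vertex $z$ on it and put
$$\tilde I_v=[\operatorname{dist}(z,v)-x_v,\ \operatorname{dist}(z,v)].$$
Outside the component of $z$ in $G$, put $\tilde I_v=\{1\}$. Adjacent vertices have intersecting intervals. Hence the intervals of each edge have a common point.

Apply the monotone, $32$-Lipschitz map $\xi\mapsto\min\{1,\max\{0,\xi/\eta-3\}\}$ to the intervals and to these common points. The result is a sweep. Its cut at $t\in(0,1)$ is $\{v:(3+t)\eta\in\tilde I_v\}$.

**Balance.** Let $C$ be a component that remains after deleting one cut of each sweep. It avoids $X_0$.

Suppose some $v\in C$ lies on or next to a chosen path, with chosen vertex $z$. Then $\operatorname{dist}(z,v)<3\eta$. Since $C$ is connected and avoids the corresponding cut, all its intervals lie below the threshold $(3+t)\eta$. So any two vertices of $C$ are at distance less than $8\eta=1/4$.

Otherwise, $C$ contains no induced path of weight at least $\eta$. Indeed, a shortest initial segment of that weight could be added to the family. So all distances in $C$ are less than $\eta$.

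In both cases (10) completes the proof. ∎

### A.2 Proof of Lemma 3

The string $\sigma$ is a sequence of self-delimiting *instructions*. An ill-formed string leaves $w$ unchanged. Each instruction names a set $S\subseteq\mathcal E$ and a factor $\xi>1$, and the weights in $S$ are multiplied by $\xi$. If $w$ is the current distribution, this increases $\sum_e\pi(e)\log w(e)$ by the *gain*
$$\pi(S)\log\xi-\log\bigl(1+(\xi-1)w(S)\bigr).$$

Suppose some element $a$ has $|\pi(\mathcal E_a)-w(\mathcal E_a)|>\varepsilon$. We show that there is an instruction whose length is at most $O(\lambda)$ times its gain. This suffices. Each such gain is $\Omega(1/\lambda)$ and $\sum_e\pi(e)\log w(e)\le0$, so the process stops. The gains then telescope to the sum in the lemma.

Put $\delta_i=2^{-2^i}$. Fix a constant $i_0\ge1$ with $3\sum_{i\ge i_0}\sqrt{\delta_i}\le\varepsilon/8$. We use two types of instruction.

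**Type I** has $\xi=1+\varepsilon/2$. If $\pi(S)-w(S)>\varepsilon/2$, its gain is at least $\varepsilon^2/8$. This follows from $u-u^2/2\le\ln(1+u)\le u$.

**Type II at scale $i\ge i_0$** has $\xi=2^{2^{i-1}}$. If $w(S)\le2\delta_i$ and $\pi(S)\ge\alpha+3\sqrt{\delta_i}$, its gain is at least
$$\pi(S)2^{i-1}-3\sqrt{\delta_i}\ \ge\ \alpha2^{i-1}.$$
This instruction includes $2^i$ in unary. Hence every instruction lengthens the integer weights by at most a constant times its own length.

The procedure accepts both of the following ways of naming $S$.

**Case 1: $\lambda\ge\log(2r)$, where $r=r(\mathbf A)$.** Since $\sum_bw(\mathcal E_b)\le r$, at most $r/\delta$ elements $b$ have $w(\mathcal E_b)>\delta$. We name an element by its index among them.

If $w(\mathcal E_a)>\delta_{i_0}$, use type I with $\mathcal E_a$ or its complement. The length is $\log r+O(1)$ and the gain is $\Omega(1)$.

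Otherwise, choose $i\ge i_0$ with $\delta_{i+1}<w(\mathcal E_a)\le\delta_i$. Then $\pi(\mathcal E_a)>\varepsilon$. Type II at scale $i$ with $S=\mathcal E_a$ has length $\log r+O(2^i)$ and gain at least $\varepsilon2^{i-2}$.

**Case 2: $\lambda\ge c\log\log N$, where $c=c(\mathbf A)$.** Put $T=\max\{i_0,\lceil\log\log N\rceil\}$. For $i_0\le i\le T$, the procedure greedily computes a maximal set $A_i\subseteq A$ whose distinct members $b,b'$ satisfy $w(\mathcal E_b\mathbin\triangle\mathcal E_{b'})>\delta_i$. By Proposition 3, a member of $A_i$ can be named with $O(c2^i)$ bits.

Choose $a_i\in A_i$ with $w(\mathcal E_a\mathbin\triangle\mathcal E_{a_i})\le\delta_i$. Put $a_{T+1}=a$, which can be named with $\lceil\log N\rceil\le2^T$ bits.

If $|\pi(\mathcal E_{a_{i_0}})-w(\mathcal E_{a_{i_0}})|>\varepsilon/2$, a type I instruction has length $O(c)$ and gain $\Omega(1)$. Otherwise,
$$\pi(\mathcal E_a\mathbin\triangle\mathcal E_{a_{i_0}})>\varepsilon/2-\delta_{i_0}\ge\varepsilon/4.$$

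The sets $S_i=\mathcal E_{a_i}\mathbin\triangle\mathcal E_{a_{i+1}}$, for $i_0\le i\le T$, cover this symmetric difference and satisfy $w(S_i)\le2\delta_i$. By the choice of $i_0$, some $i$ has
$$\pi(S_i)\ge\frac{\varepsilon}{8T}+3\sqrt{\delta_i}.$$
Type II at scale $i$ with $S=S_i$ has length $O(c2^i)$ and gain at least $\varepsilon2^i/(16T)$. The ratio of length to gain is $O(cT)=O(\lambda)$. ∎
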